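\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheoremstyle{numfirst}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}
{\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{numfirst}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathfrak L}

\title{\sc Spectral minimal partitions of annuli and cylinders with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study partitions of a circular annulus which minimize the largest first eigenvalue of the cells, with Neumann conditions on the two boundary circles. We prove that for $2\le k\le5$, and for every ratio of the radii, the only minimal $k$--partition consists of $k$ equal sectors. For $k=3$ and $k=5$ such results were known for thin annuli. The proof gives a criterion for all $k$ on rotationally symmetric surfaces. It also shows that three equal strips are minimal on the Neumann cylinder of circumference one up to height $1/3$, and on the rectangular torus up to height $2/3$. These two bounds are within six percent of the optimal thresholds, which we do not determine.
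\end{abstract}

\section{Introduction}

A spectral minimal $k$--partition is a family of $k$ disjoint sets for which the largest first eigenvalue is as small as possible. When the candidate is a nodal partition, minimality is decided by Courant's theorem and its converse, due to Helffer, Hoffmann--Ostenhof and Terracini \cite{HHOT}. An odd number of sectors around a hole is not a nodal partition. It becomes one on the double covering, or equivalently for an Aharonov--Bohm operator with half--integer flux through the hole. The min--max principle for that operator only controls competitors whose cells lift to the covering, so cells which wind around the hole need a separate argument.

Helffer and Hoffmann--Ostenhof \cite{HH1} excluded such cells for thin cylinders and thin annulus--like domains with Neumann conditions. Our main result removes the thinness assumption for circular annuli. Let
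\[
A_\rho=\{x\in\R^2:\ \rho<|x|<1\},\qquad 0<\rho<1 .
\]

\begin{teo}\label{annuli}
Impose Neumann conditions on $\partial A_\rho$. Assume that either $2\le k\le5$, or
\[
2\le k\le \frac{2\pi\sqrt\rho}{1-\rho}.
\]
Then the partition into $k$ equal sectors is the only minimal $k$--partition of $A_\rho$, up to rotations, relabeling and null sets. If $\rho$ is small, six equal sectors are not minimal.
\end{teo}

We now describe the general setting. Let $\T=\R/2\pi\Z$, let $N$ be a compact interval or a circle, and let $\varrho$ be a smooth positive function on $N$. We consider the surface $M=\T\times N$ with the metric $\varrho(t)(d\theta^2+dt^2)$. The annulus corresponds to $t=\log|x|$ and $\varrho=e^{2t}$. For a measurable set $D\subset M$ of positive measure put
\[
\lambda(D)=\inf\left\{\frac{\int_M(f_\theta^2+f_t^2)\,d\theta\,dt}{\int_M\varrho f^2\,d\theta\,dt}:\ 0\ne f\in H^1(M),\ f=0\text{ a.e. outside }D\right\},
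\]
with $\inf\emptyset=+\infty$. For a Lipschitz set this is the first eigenvalue with Neumann conditions on $\partial M$ and Dirichlet conditions on the rest of $\partial D$. For an arbitrary open set it does not exceed that eigenvalue, so our lower bounds hold with either definition. We set
\[
\LL_k(M)=\inf\Big\{\max_{1\le i\le k}\lambda(D_i):\ D_1,\dots,D_k\text{ pairwise disjoint}\Big\}.
\]

For $\tau\ge0$, let $\mu_1(\tau)<\mu_2(\tau)\le\dots$ be the eigenvalues of
\begin{equation}\label{SL}
-g''+\tau^2g=\mu\,\varrho\, g\quad\text{on }N,
\end{equation}
with Neumann conditions if $N$ is an interval. A sector of opening $2\pi/k$ has first eigenvalue $\mu_1(k/2)$.

\begin{teo}[(Minimality of sectors)]\label{criterion}
Let $k\ge2$. If $\mu_1(k/2)\le\mu_2(0)$, then $\LL_k(M)=\mu_1(k/2)$. If $\mu_1(k/2)<\mu_2(0)$, then every minimal $k$--partition consists of $k$ equal sectors, up to null sets.
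\end{teo}

For even $k$ the value of $\LL_k$ also follows from Courant's theorem. The point is that the same condition suffices for odd $k$, with no assumption on the topology of the cells. The following converse is in the spirit of \cite{HHOT,BL}, and we include a direct proof.

\begin{prop}[(Instability)]\label{instability}
Let $\tau=0$ if $k$ is even and $\tau=1/2$ if $k$ is odd. If $\mu_1(k/2)>\mu_2(\tau)$, then $\LL_k(M)<\mu_1(k/2)$.
\end{prop}

\begin{coro}\label{flat}
Let $k\ge3$ be odd.
\begin{itemize}
\item[(i)] On the Neumann cylinder $(\R/\Z)\times[0,b]$, the partition into $k$ equal strips is minimal if $b\le1/k$. It is the only minimal partition, up to translations, if $b<1/k$. It is not minimal if $b>1/\sqrt{k^2-1}$.
\item[(ii)] On the torus $(\R/\Z)\times(\R/b\Z)$ the same statements hold with the bounds $2/k$ and $2/\sqrt{k^2-1}$.
\end{itemize}
\end{coro}

For $k=3$, the range obtained in \cite{HH1} on the cylinder was $b\le1/\sqrt{20}$. On the torus, Helffer and Hoffmann--Ostenhof \cite{HH2} treated $b<1/k$. Bonnaillie--No\"el and L\'ena \cite{BL} enlarged this range, proved the upper bound $2/\sqrt{k^2-1}$, and conjectured that it is the exact threshold. We do not prove their conjecture. For $k=3$, Corollary \ref{flat} leaves open the intervals $1/3<b\le1/\sqrt8$ on the cylinder and $2/3<b\le1/\sqrt2$ on the torus. The related Dirichlet problem for three cells in the disk was recently solved by Sundqvist \cite{S}.

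The proof does not try to exclude winding cells. On the double covering one chooses a sign for each cell once and for all. Here we choose the signs separately on each fiber $\{\theta\}\times N$, according to which cell carries most of the mass. This uses the functions $u_i-\sum_{j\ne i}u_j$ of Conti, Terracini and Verzini \cite{CTV}, and amounts to taking the barycenter of a map into a tree. It is known that tree--valued maps satisfy the Poincar\'e inequality with the same constant as real functions (see \cite{G,IN}), and we prove the case that we need. The relative weights of the cells are then selected by a covering argument of Knaster--Kuratowski--Mazurkiewicz type \cite{KKM}.

Section \ref{prelim} reduces the problem to a product with a weighted fiber. Section \ref{bary} contains the barycenter inequality. Theorem \ref{criterion} is proved in Section \ref{weights}, and Proposition \ref{instability} in Section \ref{unstable}. The last section treats annuli, cylinders and tori.

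\section{Preliminaries}\label{prelim}

Throughout the paper
\[
\nu=k/2\ge1,\qquad \Lambda=\mu_1(\nu).
\]
Let $\phi>0$ be the first eigenfunction of \eqref{SL} with $\tau=\nu$, normalized so that $dm=\phi^2dt$ is a probability measure on $N$. For $w\in H^1(M)$ put
\[
q(w)=\int_\T\int_N\big(w_\theta^2+w_t^2-\nu^2w^2\big)\,dm\,d\theta .
\]
Let $\gamma>0$ be the first nonzero eigenvalue of the form $\int_N h'^2\,dm$ in $L^2(m)$. Thus
\begin{equation}\label{poincare}
\int_N h'^2\,dm\ge\gamma\int_N\Big(h-\int_N h\,dm\Big)^2dm\qquad\text{for all }h\in H^1(N).
\end{equation}

\begin{lemma}\label{transform}
For $f=\phi w\in H^1(M)$ we have
\begin{equation}\label{gs}
\int_M\big(f_\theta^2+f_t^2-\Lambda\varrho f^2\big)\,d\theta\,dt=q(w).
\end{equation}
Moreover, for every $\tau\ge0$ the numbers $\mu_2(\tau)-\Lambda$ and $\gamma+\tau^2-\nu^2$ are both positive, both zero, or both negative.
\end{lemma}

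\begin{proof}
We have $-\phi''=(\Lambda\varrho-\nu^2)\phi$, and $\phi'=0$ on $\partial N$. For $g=\phi h$, an integration by parts gives
\begin{equation}\label{gs1}
\int_N\big(g'^2+(\tau^2-\Lambda\varrho)g^2\big)\,dt=\int_N\big(h'^2+(\tau^2-\nu^2)h^2\big)\,dm .
\end{equation}
Taking $\tau=0$ and integrating in $\theta$ proves \eqref{gs}.

The left side of \eqref{gs1} has eigenvalues $\mu_j(\tau)-\Lambda$ in $L^2(\varrho\,dt)$. The first two eigenvalues of the right side in $L^2(m)$ are $\tau^2-\nu^2$ and $\gamma+\tau^2-\nu^2$. The index and the nullity of a quadratic form do not depend on the scalar product, and the second assertion follows.
\end{proof}

We call functions $w_1,\dots,w_l$ \emph{segregated} if they are nonnegative and $w_iw_j=0$ almost everywhere for $i\ne j$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Hence, if the $w_i$ belong to $H^1$, $\partial$ is any partial derivative, and $e_i$ are arbitrary unit vectors, then almost everywhere
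\begin{equation}\label{signs}
\Big|\sum_i w_ie_i\Big|^2=\sum_i w_i^2,\qquad
\Big|\sum_i \partial w_i\,e_i\Big|^2=\sum_i(\partial w_i)^2 .
\end{equation}

\section{The barycenter of segregated functions}\label{bary}

We begin with a single fiber.

\begin{lemma}\label{fiber}
Let $h_1,\dots,h_l\in H^1(N)$ be segregated, and put
\[
a_i=\int_N h_i\,dm,\qquad z_i=\Big(a_i-\sum_{j\ne i}a_j\Big)^+,\qquad
V=\sum_i\int_N h_i^2\,dm-\sum_iz_i^2 .
\]
Then at most one $z_i$ is positive, $V\ge0$, and
\[
\sum_i\int_N h_i'^2\,dm\ge\gamma V .
\]
If $V=0$, then $h_i\equiv z_i$ for every $i$.
\end{lemma}

\begin{proof}
If $z_i>0$, then $a_i>a_j$ for all $j\ne i$. This can hold for at most one index.

We choose unit vectors $e_j\in\R^2$ such that
\begin{equation}\label{choice}
\Big|\sum_j a_je_j\Big|^2=\sum_j z_j^2 .
\end{equation}
If $z_i>0$, take $e_j=-e_i$ for all $j\neq i$. If all the $z_i$ vanish, no $a_i$ exceeds the sum of the others. The $a_i$ are then the side lengths of a closed planar polygon, possibly degenerate, and we take the directions of its sides.

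Let $H=\sum_j h_je_j$. By \eqref{signs} and \eqref{choice}, $V$ is the variance of $H$ with respect to $m$. So $V\ge0$, and the inequality follows by applying \eqref{poincare} to the two components of $H$.

If $V=0$, then $|H|=\sum_jh_j$ is constant. If this constant is zero there is nothing to prove. Otherwise the disjoint open sets $\{h_j>0\}$ cover the connected space $N$. Hence one $h_i$ is constant and the others vanish, which gives $h_j\equiv z_j$ for all $j$.
\end{proof}

Now let $h_1,\dots,h_l\in H^1(M)$ be segregated. Lemma \ref{fiber} applies on almost every fiber and defines functions $a_i(\theta)$, $z_i(\theta)$ and $V(\theta)$. The functions $a_i$ and $z_i$ belong to $H^1(\T)$, and we use their continuous representatives.

\begin{prop}\label{reduction}
With this notation,
\begin{equation}\label{main}
\sum_iq(h_i)\ \ge\ \sum_i\int_\T\big(z_i'^2-\nu^2z_i^2\big)\,d\theta+(\gamma-\nu^2)\int_\T V\,d\theta .
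\end{equation}
\end{prop}

\begin{proof}
Almost everywhere on $\{z_i>0\}$ we have
\[
z_i'=\int_N\partial_\theta\Big(h_i-\sum_{j\ne i}h_j\Big)dm ,
\]
while $z_i'=0$ almost everywhere on $\{z_i=0\}$. The sets $\{z_i>0\}$ are disjoint. Therefore the Cauchy--Schwarz inequality and \eqref{signs} give
\[
\sum_iz_i'^2\le\sum_j\int_N(\partial_\theta h_j)^2\,dm\qquad\text{for a.e. }\theta .
\]
On the other hand, by Lemma \ref{fiber},
\[
\sum_j\int_N\big((\partial_th_j)^2-\nu^2h_j^2\big)\,dm\ \ge\ \gamma V-\nu^2\Big(V+\sum_iz_i^2\Big).
\]
We add the two inequalities and integrate in $\theta$.
\end{proof}

\section{Choice of the weights and minimality}\label{weights}

The first sum on the right of \eqref{main} is nonnegative if every $z_i$ has a short support. We shall arrange this by multiplying the cell functions by suitable constants. Let
\[
\Delta=\Big\{c\in\R^l:\ c_i\ge0,\ \sum_ic_i=1\Big\}.
\]
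The next lemma is a classical variant of the theorem in \cite{KKM}.

\begin{lemma}\label{cover}
Let $C_1,\dots,C_l$ be closed sets covering $\Delta$, such that $C_i$ contains the face $\{c_i=0\}$. Then $\bigcap_iC_i\ne\emptyset$.
\end{lemma}

\begin{proof}
The case $l=1$ is trivial. Let $l\ge2$ and suppose that the intersection is empty. Then
\[
F_i(c)=\frac{\operatorname{dist}(c,C_i)}{\sum_j\operatorname{dist}(c,C_j)}
\]
defines a continuous map $F:\Delta\to\partial\Delta$ which sends each face into itself. The restriction of $F$ to $\partial\Delta$ is homotopic to the identity through the linear homotopy. It is also null--homotopic, because it extends to $\Delta$. This is impossible.
\end{proof}

By a \emph{sine arch} we mean a function on $\T$ which equals $C\sin(\nu(\theta-\theta_0))$, with $C>0$, on an arc $(\theta_0,\theta_0+\pi/\nu)$ and vanishes elsewhere.

Suppose that $0\le z\in H^1(\T)$ and $|\{z>0\}|\le\pi/\nu$. Since $\pi/\nu<2\pi$, each component of $\{z>0\}$ is an arc with $z=0$ at its endpoints. The Dirichlet inequality on these arcs gives
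\begin{equation}\label{arch}
\int_\T(z'^2-\nu^2z^2)\,d\theta\ge0,
\end{equation}
with equality only if $z=0$ or $z$ is a sine arch.

We allow fewer than $k$ functions in the next statement, in order to treat the equality case by induction.

\begin{prop}\label{key}
Let $S\subset\T$ be measurable with $|S|\le l\pi/\nu$. Let $w_1,\dots,w_l\in H^1(M)$ be nonzero, segregated, and equal to zero almost everywhere outside $S\times N$.
\begin{itemize}
\item[(i)] If $\gamma\ge\nu^2$, then $q(w_i)\ge0$ for some $i$.
\item[(ii)] If $\gamma>\nu^2$ and $q(w_i)\le0$ for every $i$, then each $w_i$ is independent of $t$ and is a sine arch.
\end{itemize}
\end{prop}

\begin{proof}
For $c\in\Delta$, let $z_i^c$ and $V^c$ be the functions associated with $h_j=c_jw_j$. Put
\[
C_i=\{c\in\Delta:\ |\{z_i^c>0\}|\le\pi/\nu\}.
\]
We check the hypotheses of Lemma \ref{cover}.
\begin{itemize}
\item For every $\theta$, the value $z_i^c(\theta)$ is continuous in $c$. By Fatou's lemma, $|\{z_i^c>0\}|$ is lower semicontinuous in $c$, so $C_i$ is closed.
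\item The $l$ sets $\{z_i^c>0\}$ are disjoint and contained in $S$ up to null sets. One of them has measure at most $\pi/\nu$, so the $C_i$ cover $\Delta$.
\item If $c_i=0$, then $z_i^c=0$, so $c\in C_i$.
\end{itemize}
We may thus fix $c\in\bigcap_iC_i$. If $\gamma\ge\nu^2$, then \eqref{main} and \eqref{arch} yield
\begin{equation}\label{final}
\sum_ic_i^2q(w_i)\ \ge\ \sum_i\int_\T\big(((z_i^c)')^2-\nu^2(z_i^c)^2\big)\,d\theta+(\gamma-\nu^2)\int_\T V^c\,d\theta\ \ge\ 0,
\end{equation}
and each term in the middle is nonnegative. Since $c\neq0$, this proves (i).

Under the assumptions of (ii), each term in the middle of \eqref{final} must vanish. In particular $V^c=0$ almost everywhere, and Lemma \ref{fiber} gives $c_iw_i=z_i^c$ for every $i$. Let $J=\{i:c_i>0\}$, which is not empty. For $i\in J$ the function $z_i^c$ is nonzero and gives equality in \eqref{arch}. Hence $w_i$ is a sine arch, positive on an arc $I_i$ of length $\pi/\nu$. These arcs are disjoint and are contained in $S$ up to null sets.

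If $|J|=l$ we are done. Otherwise the remaining $l-|J|$ functions vanish outside $S'\times N$, where
\[
S'=S\setminus\bigcup_{i\in J}I_i,\qquad |S'|\le(l-|J|)\pi/\nu .
\]
The conclusion follows by induction on $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Equal sectors show that $\LL_k(M)\le\Lambda$. Let $D_1,\dots,D_k$ be disjoint, with $\lambda(D_i)\le\Lambda$ for all $i$. By compactness of the embedding $H^1(M)\subset L^2(M)$, each $\lambda(D_i)$ is attained by some $f_i\ge0$. The functions $w_i=f_i/\phi$ are nonzero and segregated, and by \eqref{gs}
\[
q(w_i)=(\lambda(D_i)-\Lambda)\int_M\varrho f_i^2\,d\theta\,dt\le0 .
\]
We apply Proposition \ref{key} with $l=k$ and $S=\T$, which has measure $k\pi/\nu$.

If $\Lambda\le\mu_2(0)$, Lemma \ref{transform} gives $\gamma\ge\nu^2$. By part (i), $\lambda(D_i)=\Lambda$ for some $i$. Hence $\LL_k(M)=\Lambda$.

If $\Lambda<\mu_2(0)$, then $\gamma>\nu^2$. By part (ii), each $f_i$ is positive on a sector of opening $2\pi/k$, which is therefore contained in $D_i$ up to a null set. These $k$ sectors are disjoint and fill $M$. So they coincide with the $D_i$ up to null sets.
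\end{proof}

\section{Instability of the sectors}\label{unstable}

\begin{proof}[Proof of Proposition \ref{instability}]
By Lemma \ref{transform}, $\kappa=\nu^2-\tau^2-\gamma>0$. Let $\psi$ be an eigenfunction for $\gamma$, so that
\[
-\phi^{-2}(\phi^2\psi')'=\gamma\psi,\qquad \int_N\psi\,dm=0,\qquad\int_N\psi^2\,dm=1,
\]
with $\psi'=0$ on $\partial N$. On $\R\times N$ define
\[
G=\cos(\tau\theta)\,\psi(t),\qquad U=\cos(\nu\theta)+\varepsilon G .
\]
Then $U(\theta+2\pi,t)=(-1)^kU(\theta,t)$, so the nodal set of $U$ descends to $M$. For small $\varepsilon>0$ it consists of $k$ disjoint smooth graphs over $N$, close to the zeros of $\cos(\nu\theta)$. They divide $M$ into $k$ domains.

Let $D$ be a lift of one of these domains. It is close to $I\times N$, where $I$ is an interval between consecutive zeros of $\cos(\nu\theta)$. We have
\[
-U_{\theta\theta}-\phi^{-2}(\phi^2U_t)_t-\nu^2U=-\kappa\varepsilon G ,
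\]
and $U_t=0$ on $\R\times\partial N$. Regarding $U\mathbf 1_D$ as a function on $M$ and integrating by parts, we obtain
\[
q(U\mathbf 1_D)=-\kappa\varepsilon\int_DUG\,dm\,d\theta .
\]
The symmetric difference of $D$ and $I\times N$ has measure $O(\varepsilon)$, and $U=O(\varepsilon)$ on it. Since $\psi$ has mean zero and norm one,
\[
\int_DUG\,dm\,d\theta=\varepsilon\int_I\cos^2(\tau\theta)\,d\theta+O(\varepsilon^2).
\]
Thus $q(U\mathbf 1_D)<0$ for each of the $k$ domains when $\varepsilon$ is small. By \eqref{gs}, each of them has first eigenvalue less than $\Lambda$.
\end{proof}

\section{Annuli, cylinders and tori}

In the variable $r=e^t$, the eigenvalues $\mu_j(\tau)$ of $A_\rho$ are the Neumann eigenvalues on $(\rho,1)$ of
\[
B_\tau g=-g''-\frac1rg'+\frac{\tau^2}{r^2}g
\]
in $L^2(r\,dr)$. We write $j_{\tau,1}$ and $j'_{\tau,1}$ for the first positive zeros of $J_\tau$ and $J_\tau'$. We use the standard values $j_{1,1}=3.8317\ldots$ and $j'_{3,1}=4.2011\ldots$ \cite{AS}.

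\begin{lemma}\label{lower}
For every $\rho\in(0,1)$,
\[
\mu_2(0)\ge j_{1,1}^2>14\qquad\text{and}\qquad \mu_2(0)>\frac{\pi^2}{(1-\rho)^2}.
\]
\end{lemma}

\begin{proof}
Let $g$ be an eigenfunction for $\mu_2(0)$. It is not constant. Differentiating its equation, we see that $v=g'$ is a nonzero solution of $B_1v=\mu_2(0)v$ with $v(\rho)=v(1)=0$.

Extended by zero, $v$ is a test function for the Dirichlet problem for $B_1$ on $(0,1)$, whose first eigenvalue is $j_{1,1}^2$. This gives the first bound. For the second, note that $y=\sqrt r\,v$ solves
\[
-y''+\frac{3}{4r^2}\,y=\mu_2(0)\,y,\qquad y(\rho)=y(1)=0,
\]
and that the potential is positive.
\end{proof}

\begin{lemma}\label{upper}
For every $\rho\in(0,1)$ and $\tau>0$ we have $\mu_1(\tau)\le\tau^2/\rho$. Moreover $\mu_1(5/2)<14$.
\end{lemma}

\begin{proof}
The constant test function and the inequality $2\log(1/\rho)\le1/\rho-\rho$ give
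\[
\mu_1(\tau)\le\tau^2\,\frac{2\log(1/\rho)}{1-\rho^2}\le\frac{\tau^2}{\rho}.
\]

Next put $s=j'_{5/2,1}$ and $g(r)=J_{5/2}(sr)$. Then $g$ and $g'$ are positive on $(0,1)$, $g'(1)=0$, and $B_{5/2}g=s^2g$. Hence
\[
\int_\rho^1\Big(g'^2+\frac{25}{4r^2}g^2-s^2g^2\Big)r\,dr=-\rho\,g(\rho)g'(\rho)<0,
\]
so that $\mu_1(5/2)<s^2$.

The number $s^2$ is the first eigenvalue of $B_{5/2}$ on $(0,1)$ with the Neumann condition at $r=1$. We estimate it with $p(r)=r^{5/2}(1-\frac59r^2)$, for which $p'(1)=0$ and $B_{5/2}p=\frac{70}{9}r^{5/2}$. We find
\[
\int_0^1p\,B_{5/2}p\;r\,dr=\frac{460}{729},\qquad
\int_0^1p^2r\,dr=\frac{296}{6237}.
\]
The quotient is less than $13.3$, so $s^2<14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{annuli}]
The function $\mu_1(\tau)$ is increasing in $\tau$. For $k\le5$, Lemmas \ref{lower} and \ref{upper} give
\[
\mu_1(k/2)\le\mu_1(5/2)<14<\mu_2(0).
\]
For $k\le2\pi\sqrt\rho/(1-\rho)$ they give
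\[
\mu_1(k/2)\le\frac{k^2}{4\rho}\le\frac{\pi^2}{(1-\rho)^2}<\mu_2(0).
\]
In both cases Theorem \ref{criterion} yields minimality and uniqueness.

As $\rho\to0$, the Neumann eigenvalues of $A_\rho$ in each angular mode converge to those of the disk (see \cite{RT}). Thus $\mu_1(3)\to(j'_{3,1})^2$ and $\mu_2(0)\to j_{1,1}^2$. Since $j'_{3,1}>j_{1,1}$, Proposition \ref{instability} applies with $k=6$ for small $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
Take $\varrho=1/(4\pi^2)$ and let $N$ have length $2\pi b$. In both cases $\mu_1(k/2)=k^2\pi^2$. On the cylinder and on the torus we have, respectively,
\[
\mu_2(\tau)=4\pi^2\tau^2+\frac{\pi^2}{b^2}
\qquad\text{and}\qquad
\mu_2(\tau)=4\pi^2\tau^2+\frac{4\pi^2}{b^2}.
\]
The statements follow from Theorem \ref{criterion} and from Proposition \ref{instability} with $\tau=1/2$.
\end{proof}

\end{document}
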